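\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Questions}

\title{Minimally Rigid Graphs in Space: an Exponential Lower Bound for the
Number of Real Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that every minimally rigid graph in $\mathbb{R}^3$ with $n$
vertices has at least $2^{n/511-1}$ pairwise non-congruent real realizations,
for a nonempty open set of edge lengths. Hence the least real realization
number of these graphs is $2^{\Theta(n)}$. Exponential bounds were known for
special families, such as triangulated spheres. The graph is moved to a special
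position where many vertices can be flipped independently. The existence of
this position is reduced to a local problem on singular quartic surfaces. No
combinatorial description of the rigid graphs is used.
\end{abstract}

\noindent\emph{keywords:} Rigid graphs, real realization number, pure
condition, degeneration, singular quartics.

\section{Introduction}
Let $G=(V,E)$ be a simple graph with $n\geq 4$ vertices. A \emph{realization}
$p$ of $G$ assigns a point $p_v=(x_v,y_v,z_v)\in\mathbb{R}^3$ to each vertex.
The squared lengths of the edges define the map
\[\begin{matrix}
f:&(\mathbb{R}^3)^V&\longrightarrow&\mathbb{R}^E\\
&p&\mapsto&(|p_u-p_v|^2)_{uv\in E}.
\end{matrix}\]
The matrix $R(p)=\frac12\,df_p$ is the \emph{rigidity matrix}. We call $p$
\emph{regular} if $R(p)$ has rank $|E|$, and \emph{generic} if its coordinates
are algebraically independent over $\mathbb{Q}$. The graph is \emph{minimally
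rigid} if $|E|=3n-6$ and it has a regular realization, see \cite{AR}. In this
case the fiber of $f$ through a generic realization consists of finitely many
congruence classes, where reflections count as congruences. The largest number
of classes in such a fiber is the \emph{real realization number} $r_3(G)$. This
paper deals with the question of how small $r_3(G)$ can be. Must a large
minimally rigid graph have many shapes for suitable generic lengths?

Much of the literature concerns the largest number of realizations, real or
complex, see \cite{BS,GKT,Gra}. In the other direction, a theorem of Hendrickson
\cite{Hen} gives $r_3(G)\geq 2$ for $n\geq 5$. As far as we know, this is the
best published bound that holds for every $G$. Jackson and Owen \cite{JO} raised
the problem of the lower bound in the plane. They conjectured that there are
always at least $2^{n-3}$ complex realizations, and they obtained that many real
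ones for planar graphs. Dewar, Nixon and Smith \cite{DNS} took the problem to
space. They proved that $r_3(G)\geq 2^{n-4}$ for triangulated spheres and
extended their result to minimally rigid projective planar graphs. Both works
build the graph by the vertex splits of Whiteley \cite{Whi}, and each split at
least doubles the count. This induction needs triangles, so it does not reach an
arbitrary graph. Nor is $2^{n-4}$ the right bound in general: the computations
of \cite{GKT,Gra} report spatial graphs with fewer realizations, even over
$\mathbb{C}$.

We prove that the growth is nevertheless always exponential.
Theorem~\ref{main} states that
\[r_3(G)\geq 2^{n/511-1}\]
for every minimally rigid graph in $\mathbb{R}^3$. The constant is not claimed
to be sharp.

Informally, there are two ways of giving a vertex two positions. We may place it
just above or just below a neighbor, or a point of the line through two adjacent
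neighbors. Or we may put all its neighbors in a plane and reflect it. The first
idea underlies the counts by vertex splitting in \cite{JO,DNS}, and the second
is the partial reflection of \cite{Hen}. The difficulty is that the rest of the
graph may become too degenerate in these positions. We control this with a
single polynomial, a maximal minor of $R(p)$. It is specialized one vertex after
another, as in the construction of rigid realizations on small grids \cite{FJ}.
The first kind of flip always works at a vertex of degree at most five. But such
vertices may be scarce, and the main step concerns the vertices of degree six.
We show that if the first kind of flip fails throughout a neighborhood, then the
minor factors explicitly and the second kind works.

Let us fix the notation and two basic facts. From now on $G$ is minimally rigid.
We write $d(v)$ for the degree of $v$, $N(v)$ for its set of neighbors, and
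$N[v]=N(v)\cup\{v\}$. The \emph{link} of $v$ is the graph induced on $N(v)$. For
generic $p$, the kernel of $R(p)$ is the six-dimensional space of infinitesimal
isometries. An element of this space is determined by its values at any three
vertices. In particular $d(v)\geq 3$ for all $v$. Counting edges gives
\begin{equation}\label{degsum}
\sum_{v\in V}(d(v)-6)=-12.
\end{equation}

\begin{defn}
Choose three vertices, which will be called \emph{pinned}. Among their nine
coordinates, choose six that are linearly independent on the kernel of a generic
$R(p)$. We denote by $J$ the determinant of the matrix obtained from $R(p)$ by
deleting these six columns. It is a nonzero element of the polynomial ring
$\mathbb{R}[p]$ in the $3n$ coordinates.
\end{defn}

Up to a factor that involves only the pinned vertices, $J$ is the pure condition
of White and Whiteley \cite{WW}. The following degree bound goes back to their
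work.

\begin{lem}\label{degree}
If $v$ is not pinned, the degree of $J$ in $p_v$ is at most $d(v)-2$.
\end{lem}
\begin{proof}
Only the $d(v)$ rows of the edges at $v$ depend on $p_v$, and their entries have
degree at most one. They are also the only rows with nonzero entries in the
three columns of $v$. Subtract one of these rows from the other $d(v)-1$. The
entries of the modified rows in the columns of $v$ no longer depend on $p_v$.
Every nonzero term of the determinant uses at least two such entries.
\end{proof}

\begin{lem}\label{open}
Suppose that $M$ regular, pairwise non-congruent realizations have the same edge
lengths. Then all nearby edge lengths have at least $M$ pairwise non-congruent
realizations, and $r_3(G)\geq M$.
\end{lem}
\begin{proof}
Any two of the realizations differ in the distance between some pair of
vertices. Take a neighborhood of each, so small that these differences persist.
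As $f$ is a submersion at the $M$ points, the images of the neighborhoods
contain a common open set $U$ around the given lengths. Generic realizations are
dense, so there is one in $f^{-1}(U)$.
\end{proof}

The remaining sections go as follows. Section~\ref{sec_flip} describes the two
kinds of flips and gives conditions on $J$ under which many of them can be
performed at once. Section~\ref{sec_blocked} studies the polynomials for which
the first kind of flip is not available. In Section~\ref{sec_main} we choose a
linear number of flips, prove the bound, and discuss its consequences and the
limits of the method.

\section{The Notion of Flip}\label{sec_flip}

\subsection{Flips Through an Anchor}

\begin{defn}
An \emph{anchor} of a vertex $v$ is a linear function $m=m(p)$ of one of these
forms:
\begin{itemize}
\item $m=p_a$, where $a\in N(v)$;
\item $m=tp_a+(1-t)p_b$, where $t\in\mathbb{R}$ and $ab$ is an edge of the link
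of $v$.
\end{itemize}
\end{defn}

The distance from a vertex to an anchor is determined by the edge lengths. In
the two cases we have, respectively,
\begin{equation}\label{stewart}
|p_v-m|^2=f_{va},\qquad |p_v-m|^2=tf_{va}+(1-t)f_{vb}-t(1-t)f_{ab}.
\end{equation}
The differential of $|p_v-m|^2$ is zero where $p_v=m$, so the rows of $R(p)$ are
dependent there. Therefore
\begin{equation}\label{vanish}
J|_{p_v=m}=0\quad\text{for every anchor $m$ of $v$.}
\end{equation}

We want to flip many vertices through their anchors at the same time. To do so,
we flatten the realization in the vertical direction. In the limit, each
equation (\ref{stewart}) prescribes the square of a linear form, and the signs
of these forms can be chosen freely.

\begin{prop}\label{flipA}
Let $v_1,\ldots,v_k$ be distinct, pairwise non-adjacent vertices that are not
pinned, $k\geq1$, and let $m_i$ be an anchor of $v_i$. Suppose that
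\begin{equation}\label{mixed}
\frac{\partial^kJ}{\partial z_{v_1}\cdots\partial z_{v_k}}
\end{equation}
is not identically zero on the linear space $\{p_{v_i}=m_i,\ 1\leq i\leq k\}$.
Then $G$ has $2^{k-1}$ regular, pairwise non-congruent realizations with the
same edge lengths. The same holds with $x$ or $y$ in place of $z$.
\end{prop}
\begin{proof}
The argument does not depend on which six columns of the pinned vertices were
deleted, so it is enough to treat $z$. Put $\lambda_i(p)=p_{v_i}-m_i(p)$. This
is a linear combination of the points with coefficients of sum zero, and we also
apply it to each coordinate separately. Take a real point $(q,z^0)$ of the
linear space at which (\ref{mixed}) is not zero. Here $q\in(\mathbb{R}^2)^V$ is
the horizontal part and $z^0\in\mathbb{R}^V$. Thus $\lambda_i(q)=0$ and
$\lambda_i(z^0)=0$.

Let $S\subseteq(\mathbb{R}^2)^V\times\mathbb{R}^V$ be the affine space of pairs
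$(w,z)$ that agree with $(0,z^0)$ in the six deleted coordinates. It has
dimension $|E|$. Define $\Phi_\varepsilon:S\rightarrow\mathbb{R}^E$ by
\[\Phi_\varepsilon(w,z)_{uv}=2\langle q_u-q_v,w_u-w_v\rangle+(z_u-z_v)^2
+\varepsilon^2|w_u-w_v|^2,\]
so that
\begin{equation}\label{flatten}
f(q+\varepsilon^2w,\varepsilon z)=f(q,0)+\varepsilon^2\Phi_\varepsilon(w,z).
\end{equation}
The Jacobian determinant of $\Phi_0$ at $(w,z)$ is $2^{|E|}J(q,z)$.

By (\ref{stewart}), there are linear forms $L_i$ on $\mathbb{R}^E$ with
$L_i\circ f=|\lambda_i|^2$. They are independent, because $L_i$ involves an edge
at $v_i$ and no other $L_j$ does. From (\ref{flatten}) and $\lambda_i(q)=0$ we
get
\[L_i\circ\Phi_\varepsilon=\lambda_i(z)^2+\varepsilon^2|\lambda_i(w)|^2.\]
So, after a linear change of coordinates in $\mathbb{R}^E$, we can write
\[\Phi_0=(\lambda_1(z)^2,\ldots,\lambda_k(z)^2,\Psi(w,z)).\]
Let $D$ be the Jacobian determinant of
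$\Theta=(\lambda_1(z),\ldots,\lambda_k(z),\Psi)$ on $S$. There is a constant
$c\neq0$ such that, on $S$,
\[J(q,z)=c\,\lambda_1(z)\cdots\lambda_k(z)\,D(w,z).\]
No anchor $m_i$ involves a vertex $v_j$, so
$\partial\lambda_i(z)/\partial z_{v_j}=\delta_{ij}$. It follows that the value
of (\ref{mixed}) at $(q,z^0)$ is $cD(0,z^0)$. Hence $\Theta$ is a local
diffeomorphism at $(0,z^0)$.

Put $b=\Psi(0,z^0)$ and fix a small $\eta>0$. For each $\sigma\in\{\pm1\}^k$
there is a point of $S$ where $D\neq0$ and
$\Theta=(\sigma_1\eta,\ldots,\sigma_k\eta,b)$. These $2^k$ points are
nonsingular solutions of $\Phi_0=(\eta^2,\ldots,\eta^2,b)$. By the implicit
function theorem they extend, for small $\varepsilon>0$, to nonsingular real
solutions $(w^\sigma,z^\sigma)$ of
$\Phi_\varepsilon=(\eta^2,\ldots,\eta^2,b)$. By (\ref{flatten}), the
realizations
\[p^\sigma=(q+\varepsilon^2w^\sigma,\varepsilon z^\sigma)\]
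are regular and have the same edge lengths. Finally, the numbers
\[\langle\lambda_i(p^\sigma),\lambda_j(p^\sigma)\rangle
=\varepsilon^2\big(\sigma_i\sigma_j\eta^2+o(1)\big)\]
are invariant under congruence. So, for small $\varepsilon$, $p^\sigma$ and
$p^\tau$ can be congruent only if $\tau=\pm\sigma$.
\end{proof}

\subsection{Flips Through a Plane}
The second kind of flip preserves the lengths exactly, and no limit is needed.

\begin{prop}\label{flipB}
Let $v_1,\ldots,v_k$ be distinct, pairwise non-adjacent vertices, $k\geq1$.
Suppose that $J$ is not identically zero on the linear space
\[L=\{p:\ z_u=0\text{ for all }u\in N(v_1)\cup\cdots\cup N(v_k)\}.\]
Then $G$ has $2^{k-1}$ regular, pairwise non-congruent realizations with the
same edge lengths.
\end{prop}
\begin{proof}
For $\sigma\in\{\pm1\}^k$, let $p^\sigma$ be obtained from $p$ by multiplying
each $z_{v_i}$ by $\sigma_i$. This is a linear automorphism of $L$ that
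preserves $f$. Hence $\prod_iz_{v_i}\prod_\sigma J(p^\sigma)$ is a nonzero
polynomial on $L$. At a real point where it does not vanish, all the $p^\sigma$
are regular. The distance between $v_i$ and $v_j$ in $p^\sigma$ determines
$\sigma_i\sigma_j$.
\end{proof}

\begin{exmp}\label{book}
Let $G$ consist of a triangle and $n-3$ further vertices, each joined to the
three vertices of the triangle. Pin the triangle. Up to a factor that depends
only on the triangle, $J$ is the product of the signed volumes of the $n-3$
tetrahedra. Proposition~\ref{flipA} applies with $k=n-3$. Once the triangle is
placed, each other vertex has at most two positions. So $r_3(G)=2^{n-4}$, and
the number given by the proposition is exact here.
\end{exmp}

\section{Blocked Vertices}\label{sec_blocked}

The flips will be chosen one at a time, and each choice replaces $J$ by another
polynomial. For this reason we describe the obstruction to a flip for an
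arbitrary polynomial.

\begin{defn}
Let $P\in\mathbb{R}[p]$ be nonzero. A vertex $v$ is \emph{blocked} for $P$ if:
\begin{itemize}
\item the degree of $P$ in $p_v$ is at most $d(v)-2$;
\item for every anchor $m$ of $v$, the polynomials $P$,
$\partial P/\partial x_v$, $\partial P/\partial y_v$ and
$\partial P/\partial z_v$ become zero under the substitution $p_v=m$.
\end{itemize}
\end{defn}

Let us translate this into geometry. Let $\mathbb{K}$ be the algebraic closure
of the field $\mathbb{R}(p)$. We regard the $p_u$ as points of
$\mathbb{P}^3(\mathbb{K})$ with algebraically independent affine coordinates.
Let $P_v$ be the nonzero form of degree $d(v)-2$ obtained from $P$ by replacing
$p_v$ with a variable point and homogenizing. If $v$ is blocked, then $P_v$ is
singular at every neighbor of $v$, and along the line spanned by every edge of
the link.

We write $[abcd]=\det(p_b-p_a,p_c-p_a,p_d-p_a)$. This \emph{bracket} is
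irreducible and has degree one in each of its vertices. By Gauss' lemma, if an
irreducible polynomial involves $p_v$ and one of its powers divides $P$ as a
function of $p_v$, then that power divides $P$ in $\mathbb{R}[p]$. We also use
that the singular locus of a quadratic form is linear. So a quadratic form
singular at three non-collinear points is a multiple of the square of their
plane, and one singular at four non-coplanar points is zero.

\begin{lem}\label{low}
A vertex of degree at most five is not blocked for any nonzero $P$.
\end{lem}
\begin{proof}
Suppose that $v$ is blocked. If $d(v)=3$, then $P_v$ is a linear form with a
singular point. If $d(v)=4$, it is a quadratic form singular at four
non-coplanar points. In both cases $P_v=0$. If $d(v)=5$, take the neighbors to
be the four coordinate points and $(1:1:1:1)$. A cubic singular at the
coordinate points has the form
\begin{equation}\label{cayley}
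X_0X_1X_2X_3\sum_{i=0}^3\frac{c_i}{X_i}.
\end{equation}
It is singular at the fifth point only if $\sum_{i\neq j}c_i=0$ for all $j$.
This again gives $P_v=0$, a contradiction.
\end{proof}

There are nonzero quartics singular at six general points. So a vertex of degree
six cannot be treated alone, and we have to move its neighbors too.

\subsection{Quartics with a Moving Singular Point}
Let $C\subseteq\mathbb{P}^3$ be a smooth conic, with a parametrization $C(t)$,
$t\in\mathbb{P}^1$, by quadratic forms. The next lemma bounds from below the
degree of a family of quartics that has a singular point moving along $C$.

\begin{lem}\label{conic}
Let $Z_1,\ldots,Z_j$ be sets of five points, each of them generic with respect
to $C$. Different sets may share points. Let $F(t;X^{(1)},\ldots,X^{(j)})$ be a
nonzero form of degree $\delta$ in $t$ and of degree four in each point
$X^{(i)}$. Suppose that, for each $i$ and all values of the other variables, $F$
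as a function of $X^{(i)}$ is singular at the points of $Z_i$ and at $C(t)$.
Then $\delta\geq2j$.
\end{lem}
\begin{proof}
We first prove the following claim, where $t$ is an affine parameter. If
$F_0,F_1$ are quartics singular at five generic points, and $F_0+tF_1$ is
singular at $C(t)$ for all $t$, then $F_0=F_1=0$.

The conditions are linear in $(F_0,F_1)$. By semicontinuity, it suffices to
check the claim for one choice of the five points. We specialize one of them to
a plane, as in the Horace method \cite{Hir}. Let $\Pi=\{\pi=0\}$ be the plane of
$C$. Choose coordinates such that no coordinate point lies on $\Pi$ and the
$X_i(C(t))$ are pairwise coprime polynomials of degree two. Take the four
coordinate points and a point $a\in\Pi\setminus C$.

Differentiating $(F_0+tF_1)(C(t))=0$ gives $F_1(C(t))=0$. So both quartics
vanish on $C$, and $F_i|_\Pi=Qg_i$, where $Q$ is the equation of $C$ in $\Pi$.
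The quadratic forms $g_0,g_1$ are singular at $a$, and $(g_0+tg_1)(C(t))=0$.
Suppose that $g_1\neq0$. Then $g_0/g_1$ is constant on a general line through
$a$ in $\Pi$, and its value at $C(t)$ is $-t$. This is impossible, because the
line meets $C$ in two different points. So $g_1=0$. Now $g_0$ is singular and
vanishes on $C$, so $g_0=0$ too.

It follows that $F_0+tF_1=\pi h_t$, where $h_t$ is a cubic of the form
(\ref{cayley}) whose coefficients $c_i(t)$ have degree at most one. The
singularity at $C(t)$ means that $h_t(C(t))=0$, that is,
\[\sum_{i=0}^3\frac{c_i(t)}{X_i(C(t))}=0.\]
The denominators are pairwise coprime, so each one divides its numerator. Hence
every $c_i$ is zero and the claim is proved.

Now let $A_i$ be the space of quartics singular at $Z_i$. Let
$\mathcal{M}_i$ be the kernel of the map
$A_i\otimes\mathcal{O}_{\mathbb{P}^1}\rightarrow
\mathcal{O}_{\mathbb{P}^1}(6)^4$ that evaluates the gradient at $C(t)$. It is a
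subbundle. Every vector bundle on $\mathbb{P}^1$ is a sum of line bundles, by
Grothendieck's theorem \cite{HM}. The claim says that
$H^0(\mathcal{M}_i(1))=0$, so every summand of $\mathcal{M}_i$ has degree at
most $-2$. The form $F$ is a section of
$A_1\otimes\cdots\otimes A_j\otimes\mathcal{O}(\delta)$ that lies in
$\mathcal{M}_i$ in the $i$-th factor, for every $i$. Therefore it is a nonzero
section of $(\mathcal{M}_1\otimes\cdots\otimes\mathcal{M}_j)(\delta)$. The
summands of this bundle have degree at most $\delta-2j$, so $\delta\geq2j$.
\end{proof}

\subsection{The Neighborhood of a Blocked Vertex}
A whole neighborhood can be blocked, as the following example shows.

\begin{exmp}
Suppose that the link of every vertex of $N[v]$ is the disjoint union of two
triangles. Let $P$ be the product of the squared brackets of all the complete
subgraphs on four vertices. For $u\in N[v]$, the quartic $P_u$ is a pair of
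double planes that contains all the anchors of $u$. So every vertex of $N[v]$ is
blocked.
\end{exmp}

We now prove that a factorization of this type is the only obstruction. When it
occurs, the flip through a plane is available.

\begin{thm}\label{local}
Let $P\neq0$. Suppose that all the vertices of $N[v]$ have degree six and are
blocked for $P$. Then the link of $v$ is the disjoint union of two triangles,
and $P$ remains nonzero after setting $z_u=0$ for all $u\in N(v)$.
\end{thm}
\begin{proof}
Call the neighbors $1,\ldots,6$, and let $H$ be the link. If $H$ has no two
disjoint edges, then its edges, if there are any, form a star or a triangle. So
the following four cases cover all possibilities. We show that the first three
cannot occur.

\medskip
\textit{1) $H$ has no two disjoint edges, and it has $j\geq1$ isolated
vertices.} If $j=6$, put $e=0$. Otherwise the other $6-j$ vertices are spanned
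by a star with $e=5-j\leq4$ edges. The horizontal plane through $p_v$ meets the
lines of these edges in $e$ points. Among these points and $p_v$, no three are
collinear, because no four vertices are coplanar. Choose a smooth conic $C$
through these $e+1$ points, with coefficients algebraic over the coordinates of
the vertices of $N[v]$.

Each isolated vertex of $H$ has five neighbors outside $N[v]$. They are generic
with respect to $C$. In $P$, replace $p_v$ by $C(t)$ and the $j$ isolated
vertices by variable points, after homogenizing to degree four in each of them.
The result has degree eight in $t$. It is not zero, since $C$ passes through
$p_v$. As $v$ is blocked, it has a double root at each of the $e$ chosen points
on the lines of the star. Dividing by these factors leaves a form of degree
$8-2e$ in $t$. This form satisfies the hypotheses of Lemma~\ref{conic}, because
the isolated vertices are blocked. Hence $8-2e\geq2j$, which contradicts
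$j+e\geq5$.

\medskip
\textit{2) $H$ is a star with five edges.} Let $1$ be its center, and take $p_1$
as the origin of affine coordinates. Each homogeneous component of $P_v$ is
singular along five lines through the origin. So it is a ternary form of degree
at most four, singular at five general points of $\mathbb{P}^2$. By B\'ezout's
theorem it is divisible by the conic through these points. The quotient still
vanishes at the five points. Thus $P_v$ is a scalar multiple of the square of
this conic.

The equation of the conic is the $6\times6$ determinant $W$ whose rows are the
quadratic monomials in the vectors $p_u-p_1$, $u\in\{v,2,\ldots,6\}$. This
polynomial is irreducible. Indeed, it is an irreducible quadratic form in each
of the six vectors, so exactly one of its irreducible factors involves a given
vector. The factor that involves $p_v-p_1$ also involves the other five, because
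the conic through five points depends on each of them.

So $W^2$ divides $P$, and $W$ has degree at most two in $p_1$. But $W$ is
homogeneous quadratic in each $p_u-p_1$. As a function of $p_1$, it is therefore
singular at six general points. This forces $W=0$, a contradiction.

\medskip
\textit{3) $H$ has two disjoint edges, but no path on three vertices that is
disjoint from an edge.} Let the edges be $12$ and $34$. Then $5$ is adjacent to
none of $1,2,3,4$, so it has at least four neighbors outside $N[v]$. Take
coordinates $\alpha,\alpha',\beta,\beta'$ on $\mathbb{P}^3$ such that
$\alpha=\alpha'=0$ is the line $12$, $\beta=\beta'=0$ is the line $34$, and
$\alpha,\beta$ vanish at $p_6$. Let $F(Y,X)\neq0$ be the form of bidegree
$(4,4)$ obtained from $P$ by replacing $p_v$ with $Y$ and $p_5$ with $X$.

As a function of $Y$, $F$ is singular along both lines. So each of its monomials
has degree two in $\alpha,\alpha'$ and degree two in $\beta,\beta'$. It is also
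singular at $p_6$, so each monomial has degree at least two in $\alpha,\beta$.
Hence $F/(\alpha\beta)(Y)^2$ is a polynomial of total degree at most two in
$r=(\alpha'/\alpha)(Y)$ and $s=(\beta'/\beta)(Y)$. Its coefficients are quartic
forms in $X$. Let $r_X,s_X$ be the values of $r,s$ at $X$. Since $F$ is singular
at $Y=X$, this polynomial equals
\[A(X)(r-r_X)^2+B(X)(r-r_X)(s-s_X)+D(X)(s-s_X)^2\]
for some quartic forms $A,B,D$. Its remaining coefficients are, up to sign,
\[2Ar_X+Bs_X,\qquad Br_X+2Ds_X,\qquad Ar_X^2+Br_Xs_X+Ds_X^2.\]
They have no poles along $\alpha=0$ or $\beta=0$. The first two show that
$\alpha\beta$ divides $B$. The third then shows that $\alpha^2$ divides $A$ and
that $\beta^2$ divides $D$.

The vertex $5$ is blocked, so $A,B,D$ are singular at its neighbors outside
$N[v]$. These points do not lie on $\alpha\beta=0$. So the quadratic forms
$A/\alpha^2$, $B/(\alpha\beta)$ and $D/\beta^2$ are singular at four
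non-coplanar points. They all vanish and $F=0$, a contradiction.

\medskip
\textit{4) $H$ contains the edges $12$, $13$ and $45$.} Let $\Pi=\{\pi=0\}$ be
the plane $123$, and let $o$ be the point where the line $45$ meets it. This
point is not on the lines $12$ and $13$. The restriction of $P_v$ to $\Pi$
contains both of these lines doubly and vanishes at $o$, so it is zero. Write
$P_v=\pi g$. The cubic $g$ vanishes on the lines $12$ and $13$, and it is
singular along the line $45$. Its restriction to $\Pi$ is the product of the two
lines and a linear form singular at $o$, so it is zero as well. Thus
$P_v=\pi^2h$, where the quadratic form $h$ is singular at $p_4,p_5,p_6$. We
conclude that
\[P=[v123]^2\,[v456]^2\,P',\]
where $P'$ does not involve $p_v$. There is no edge between $\{1,2,3\}$ and
$\{4,5,6\}$, because $P_v$ does not vanish on the line that it would span.

Let $u\in N(v)$. Then $P_u$ is the square of the plane through the other three
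vertices of its bracket, times a nonzero quadratic form. This form is singular
at every neighbor of $u$ off that plane, so there are at most three such
neighbors. As $d(u)=6$, the other three vertices of the bracket are neighbors of
$u$. This proves that $H$ is the disjoint union of two triangles. The remaining
neighbors $a_u,b_u,c_u$ of $u$ lie outside $N[v]$, and the quadratic form is a
multiple of $[u\,a_ub_uc_u]^2$. The eight brackets found are distinct, so
\[P=[v123]^2\,[v456]^2\prod_{u\in N(v)}[u\,a_ub_uc_u]^2\cdot P''.\]
By degrees, $P''$ involves no vertex of $N[v]$. None of these factors becomes
zero when the six neighbors of $v$ are put in the plane $z=0$.
\end{proof}

\section{Choice of the Flips}\label{sec_main}

Lemma~\ref{low} and Theorem~\ref{local} provide a flip wherever the degrees are
small. By (\ref{degsum}), this happens in a positive proportion of the graph. It
remains to choose flips that do not interfere with each other.

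\begin{thm}\label{main}
Let $G$ be a minimally rigid graph in $\mathbb{R}^3$ with $n\geq4$ vertices.
There is a nonempty open set of edge lengths for which $G$ has at least
$2^{n/511-1}$ pairwise non-congruent real realizations. In particular,
$r_3(G)\geq2^{n/511-1}$.
\end{thm}
\begin{proof}
We modify a polynomial $P$ step by step and mark some vertices as \emph{used}.
At the start, $P=J$ and only the three pinned vertices are used. There are two
kinds of steps.
\begin{itemize}
\item An \emph{anchor step} at an unused vertex $v$. Choose an anchor $m$ of $v$
and a coordinate $\xi\in\{x,y,z\}$. Replace $P$ by
$(\partial P/\partial\xi_v)|_{p_v=m}$, and mark the vertices of $N[v]$.
\item A \emph{plane step} at a vertex $v$ such that all of $N[v]$ is unused. Set
$z_u=0$ in $P$ for all $u\in N(v)$, and mark the vertices at distance at most
two from $v$.
\end{itemize}

Let $u$ be a vertex that is still unused after a step at $v$, and let $m'$ be an
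anchor of $u$. In an anchor step, $u$ and $v$ are not adjacent, so $m$ does not
involve $p_u$ and $m'$ does not involve $p_v$. In a plane step, $N[u]$ and
$N[v]$ are disjoint. In both cases, the step does not raise the degree in $p_u$,
and it commutes with the substitution $p_u=m'$. By Lemma~\ref{degree} and
(\ref{vanish}), the following holds at all times. If $u$ is unused, then $P$ has
degree at most $d(u)-2$ in $p_u$ and vanishes at all the anchors of $u$.
Consequently, if $P\neq0$ and an unused vertex is not blocked, some anchor step
at that vertex leaves $P$ nonzero.

We apply the first of these rules that is possible, and repeat until neither is.
\begin{enumerate}
\item If there is an unused vertex of degree at most five, take one of least
degree. By Lemma~\ref{low} it is not blocked. Perform an anchor step there that
leaves $P$ nonzero.
\item Suppose that all the vertices of some $N[v]$ are unused and of degree six.
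If one of them is not blocked, perform an anchor step at it that leaves $P$
nonzero. Otherwise perform the plane step at $v$. It leaves $P$ nonzero by
Theorem~\ref{local}.
\end{enumerate}
Every step marks a new vertex, so the process ends. Suppose that it performs $a$
anchor steps and $b$ plane steps.

\medskip
We first bound $a$ and $b$ from below. Give each vertex the weight
$\omega(u)=1+\max\{6-d(u),0\}$. The pinned vertices have total weight at most
$12$. An anchor step at a vertex of degree $d\in\{3,4,5,6\}$ marks at most $d+1$
new vertices. By the order of the rules, they all have degree at least $d$. So
their total weight is at most $(d+1)(7-d)\leq16$. In a plane step at $v$, the
link consists of two triangles, so each neighbor of $v$ has three neighbors
outside $N[v]$. The step marks at most $1+6+18=25$ new vertices, all of weight
one. Hence the final set $U$ of used vertices satisfies
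\[\sum_{u\in U}\omega(u)\leq12+16a+25b.\]

Let $T$ be the union of $U$ and the set of vertices of degree at least seven. By
(\ref{degsum}), the number of vertices of degree at least seven is at most
$\sum_{u\in V}\max\{6-d(u),0\}-12$. All the vertices of degree at most five lie
in $U$, because the first rule no longer applies. Therefore
\[|T|\leq\sum_{u\in U}\omega(u)-12\leq16a+25b.\]
Every vertex outside $T$ has degree six. It also has a neighbor in $T$, because
the second rule no longer applies. Using (\ref{degsum}) again,
\[n\leq\sum_{u\in T}(1+d(u))=7|T|-12<7(16a+25b).\]
Divide the steps into four classes: the anchor steps with $\xi=x$, those with
$\xi=y$, those with $\xi=z$, and the plane steps. Let $k$ be the size of a
largest class. Then $a\leq3k$ and $b\leq k$, so $n<7(48+25)k=511k$.

\medskip
Now we discard the steps outside this class. Each step is a linear operator on
$\mathbb{R}[p]$, and the vertices at which the steps are performed are distinct
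and pairwise non-adjacent. Thus any two anchor steps commute. Any two plane
steps commute as well. An anchor step at $u$ and a plane step at $v$ have
$N[u]\cap N[v]=\emptyset$, whichever came first, so they also commute. The
product of all the operators does not annihilate $J$. Hence neither does the
product of the $k$ operators of the chosen class.

This is the hypothesis of Proposition~\ref{flipA} if the class consists of
anchor steps, and of Proposition~\ref{flipB} if it consists of plane steps. We
obtain $2^{k-1}$ regular, pairwise non-congruent realizations with the same edge
lengths. Lemma~\ref{open} finishes the proof.
\end{proof}

\subsection{Consequences and Limits of the Method}
Theorem~\ref{main} and Example~\ref{book} together show that the least real
realization number grows exponentially.

\begin{cor}
Let $\mu(n)$ be the minimum of $r_3(G)$ over the minimally rigid graphs with
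$n\geq4$ vertices. Then
\[2^{n/511-1}\leq\mu(n)\leq2^{n-4}.\]
In particular, only finitely many minimally rigid graphs have a given real
realization number.
\end{cor}

The realizations that we have constructed are regular, so they survive a small
change of the metric.

\begin{cor}
A minimally rigid graph with $n\geq4$ vertices has at least $2^{n/511-1}$
pairwise non-congruent realizations in the sphere $\mathbb{S}^3$, for a nonempty
open set of edge lengths. The same holds in the hyperbolic space
$\mathbb{H}^3$.
\end{cor}
\begin{proof}
Use the orthogonal projection onto a tangent space as a chart of the sphere or
hyperboloid of curvature $\kappa$. The squared chordal distance is
\[|p_u-p_v|^2+\kappa^{-1}\Big(\sqrt{1-\kappa|p_u|^2}
-\sqrt{1-\kappa|p_v|^2}\Big)^2.\]
This function is analytic at $\kappa=0$, where it equals $|p_u-p_v|^2$. By the
implicit function theorem, the regular realizations in the proof of
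Theorem~\ref{main} deform, for small $\kappa$ of either sign, to regular
realizations with equal edge lengths. They stay pairwise non-congruent. Argue as
in Lemma~\ref{open}, and rescale to $\kappa=\pm1$.
\end{proof}

The dimension enters through Section~\ref{sec_blocked}. In $\mathbb{R}^d$ the
average degree is close to $2d$, and a blocked vertex of that degree gives a
form of degree $d+1$ on $\mathbb{P}^d$ with $2d$ singular points. For $d\geq4$
this is a much weaker restriction, and our argument does not apply. The
following problems are not settled here.

\begin{prob}\mbox{}
\begin{enumerate}
\item What is the value of $\liminf_n\mu(n)^{1/n}$? It lies between $2^{1/511}$
and $2$.
\item For fixed $d\geq4$, is the real realization number of every minimally
rigid graph in $\mathbb{R}^d$ exponential in the number of vertices?
\end{enumerate}
\end{prob}

\end{document}
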